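\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ex}{{\rm ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}

\title{Complete partite hypergraphs with a subexponential last part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K=K(s_1,\ldots,s_{r-1},t)$ be the complete $r$-partite $r$-uniform hypergraph with parts of size $s_1\le\cdots\le s_{r-1}\le t$, and put $s=\prod_{i<r}s_i$ and $\sigma=\sum_{i<r}(s_i-1)$. We show that the Zarankiewicz number satisfies $z(n,K)=\Theta(n^{r-1/s})$ once
$t>2^{(1+o(1))\min\{s,\,2\sqrt{s\sigma}\}}$.
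The best earlier threshold was $3^{s+o(s)}$, and ours is subexponential in $s$ whenever $s_1\cdots s_{r-2}\to\infty$. For the Tur\'an number we lower the threshold from $9^{s+o(s)}$ to $2^{2s+s_{r-1}/4+o(s)}$, and to a subexponential one for $K(2,\ldots,2,t)$. The results are new for graphs as well: the K\H ov\'ari--S\'os--Tur\'an bound is tight for $z(n,K(s,t))$ when $t>2^{s+o(s)}$, and for $\ex(n,K(s,t))$ when $t>4.76^{s+o(s)}$.
\end{abstract}

\section{Introduction}

Let $r\ge2$ and $1\le s_1\le\cdots\le s_{r-1}\le t$. The $r$-uniform hypergraph ($r$-graph) $K=K(s_1,\ldots,s_{r-1},t)$ has $r$ disjoint vertex classes of these sizes, and its edges are all the sets with one vertex in each class. The Tur\'an number $\ex(n,K)$ is the largest size of a $K$-free $r$-graph on $n$ vertices. The Zarankiewicz number $z(n,K)$ is the largest size of an $r$-partite $r$-graph with $n$ vertices in each part that has no copy of $K$ whose $i$th class lies in the $i$th part for every $i$. Throughout,
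$$s=\prod_{i=1}^{r-1}s_i\qquad\text{and}\qquad\sigma=\sum_{i=1}^{r-1}(s_i-1).$$
We assume $s\ge2$, so that $1\le\sigma<s$.

By theorems of K\H ov\'ari, S\'os and Tur\'an~\cite{KST} for $r=2$ and Erd\H os~\cite{Erdos} for general $r$,
\begin{equation}\label{upper}
\ex(n,K)=O(n^{r-1/s})\qquad\text{and}\qquad z(n,K)=O(n^{r-1/s})
\end{equation}
as $n\to\infty$ with $K$ fixed. Mubayi~\cite{Mub02} conjectured that the exponent is always correct. This is open even for $K(4,4)$, and most work has gone into finding how large $t$ must be for a matching construction to be available.

For graphs, the norm graphs of Koll\'ar, R\'onyai and Szab\'o~\cite{KRS} and Alon, R\'onyai and Szab\'o~\cite{ARS} match (\ref{upper}) for $t>(s-1)!$. Bukh~\cite{Bukh} reduced this to $t>9^{s+o(s)}$ for the Tur\'an number and $t>3^{s+o(s)}$ for the Zarankiewicz number.

For hypergraphs, Ma, Yuan and Zhang~\cite{MYZ} matched (\ref{upper}) for all sufficiently large $t$, and Pohoata and Zakharov~\cite{PZ} did so for $t>((r-1)(s-1))!$. Mubayi~\cite{Mub25} used Behrend's construction to reduce the Zarankiewicz problem to the graph case, obtaining $z(n,K)=n^{r-1/s-o(1)}$ for $t>3^{s+o(s)}$. The best general results are due to Chen, Liu, Yang and Ye~\cite{CLYY}. For fixed $r$, they removed the $o(1)$ from the exponent of $n$ in Mubayi's bound, and proved that $\ex(n,K)=\Theta(n^{r-1/s})$ for $t>9^{s+o(s)}$. In another direction, Menezes~\cite{Men} recently settled the case $K(2,2,2)$.

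All of these general thresholds are at least exponential in $s$: they treat $K$ as if it were the graph $K(s,t)$. Our main result shows that hypergraphs allow much smaller values of $t$. Put
$$\Delta=C(s\sigma)^{1/3}\log(s\sigma),$$
where $C$ is a sufficiently large absolute constant. As $s\to\infty$ we have $\Delta=o(\sqrt{s\sigma})$, and hence $\Delta=o(s)$, uniformly in $r$.

\begin{theorem}\label{zar}
If $\log_2t\ge\min\{s,\,2\sqrt{s\sigma}\}+\Delta$, then
$$z(n,K(s_1,\ldots,s_{r-1},t))=\Theta(n^{r-1/s}).$$
\end{theorem}

The construction extends to the Tur\'an problem, at a cost that depends on $s_{r-1}$.

\begin{theorem}\label{tur}
We have $\ex(n,K(s_1,\ldots,s_{r-1},t))=\Theta(n^{r-1/s})$ provided that
$$\log_2t\ \ge\ \Delta+\begin{cases}\min\{s,\,2\sqrt{s\sigma}\}&\text{if }s_{r-1}=2,\\ s&\text{if }s_{r-1}=3,\\ 2s+s_{r-1}/4&\text{if }s_{r-1}\ge4.\end{cases}$$
\end{theorem}

With $s'=s_1\cdots s_{r-2}$ we have $\sigma/s\le(1+\log_2s')/s'$. So the threshold in Theorem~\ref{zar} is $2^{o(s)}$ whenever $s'\to\infty$. For instance, for $z(n,K(a,a,t))$ it is $2^{O(a^{3/2})}$, in place of $3^{a^2+o(a^2)}$. For $\ex(n,K(2,\ldots,2,t))$, Theorem~\ref{tur} gives the threshold $2^{O(\sqrt r\,2^{r/2})}$, where the earlier one exceeded $9^{2^{r-1}}$. Taking $r=2$ improves both of Bukh's bounds above.

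\begin{corollary}\label{graphs}
We have $z(n,K(s,t))=\Theta(n^{2-1/s})$ for $t>2^{s+o(s)}$, and $\ex(n,K(s,t))=\Theta(n^{2-1/s})$ for $t>2^{9s/4+o(s)}$. Here $2^{9/4}<4.76$.
\end{corollary}

We use the random algebraic method of~\cite{BBK,Bukh15}, and three ideas come directly from Bukh~\cite{Bukh}. These are to start in dimension larger than $s$ and cut down by random hypersurfaces, to bound vanishing probabilities by Hilbert functions, and, for the Tur\'an problem, to use vertex sets whose small subsets impose independent conditions on polynomials. The passage from that independence to hypergraphs is as in~\cite{CLYY}.

Those papers use cubic polynomials, so that a single failure of the dimension to drop is already unlikely enough for a union bound. Our polynomials have large degree in a few variables, are quadratic in some others, and may be linear in all the rest. A single failure is then too likely, but we show that one failure forces many simultaneous failures inside a fibre of a coordinate projection. We do not prove the full conjecture, and Proposition~\ref{limit} describes how far arguments of this kind can go.

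\section{Proofs}

Let $q$ be a large odd prime. Implied constants may depend on all parameters other than $q$ and $n$, except in estimates for $\log_2D$, where they are absolute. ``With high probability'' refers to $q\to\infty$. Varieties are taken over $\overline{\F}_q$, and a random element of a finite vector space is always uniform.

For a space $U$ of polynomials over $\F_q$ and an irreducible variety $Z\subset\A^N$, let $h(U,Z)$ be the dimension of the $\overline{\F}_q$-span of the restrictions to $Z$ of the members of $U$. We need three standard facts.

\begin{itemize}
\item[(F1)] A random member of $U$ vanishes on $Z$ with probability at most $q^{-h(U,Z)}$. Indeed, some $h(U,Z)$ elements of a basis of $U$ are linearly independent on $Z$, and at most one choice of their coefficients works once the other coefficients are fixed.

\item[(F2)] Suppose that $U$ contains all polynomials of degree at most $d$ in some set of variables, and that the projection of $Z$ to these variables has dimension at least $a$. Then $h(U,Z)\ge\binom{a+d}{d}$, because $a$ of these variables are algebraically independent on $Z$.

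\item[(F3)] If $U$ contains $1$ and all the variables, then the values of a random member of $U$ at two distinct points of $\F_q^N$ are independent and uniform.
\end{itemize}

We now define our polynomials. Fix integers $m\ge1$ and $T\ge4$, and let $k=\lceil(2T)^{1/3}\rceil$. Note that $k\le\lceil\sqrt T\rceil$. Choose $b,c,\rho$ in one of two ways:
\begin{align*}
\text{Type I:}&\qquad b=0,\quad c=m,\quad\rho=0;\\
\text{Type II:}&\qquad b=m,\quad c=\rho=\lceil\sqrt T\rceil+k.
\end{align*}
In both types put $N=k+c+b=m+\rho+k$, and write points of $\A^N$ as
$$y=(u,w,v)\in\A^k\times\A^c\times\A^b.$$
Let $V$ be the $\F_q$-span of the polynomials
$$g(u)\big(Q(w)+L(v)\big),\qquad\deg g\le T,\quad\deg Q\le2,\quad\deg L\le1.$$
Let $V^d$ be the span of the products of $d$ members of $V$. It contains $V$, and it contains all polynomials of degree at most $d$. Finally, put
$$U_i=\begin{cases}V&\text{for }1\le i\le m,\\ V^2&\text{for }m<i\le m+\rho,\\ V^T&\text{for }m+\rho<i\le N,\end{cases}
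\qquad\qquad D=\binom NkT^{2k}\,2^{c+\rho}.$$

\begin{lemma}\label{key}
Let $P_i\in U_i$, for $1\le i\le N$, be independent random polynomials. With probability $1-O(q^{-T})$, they have at most $D$ common zeros in $\F_q^N$.
\end{lemma}

{\bf Proof.} The monomials in $V$ embed $\A^N$ in a projective space. By the degree of a subvariety of $\A^N$ we mean the degree of the closure of its image. The closure of the image of $\A^N$ is the Segre product of two varieties. One is the $T$th Veronese image of $\PP^k$, of degree $T^k$. The other is a cone of dimension $c+b$ over the second Veronese image of $\PP^c$, of degree $2^c$. Hilbert polynomials multiply under Segre products, so
$$\deg\A^N=\binom NkT^k2^c.$$
Each fibre $\{u=u_0\}$ has degree $2^c$. A member of $V^d$ is a polynomial of degree at most $d$ in the coordinates of the embedding. If it does not vanish on an irreducible variety $Z$, then it cuts $Z$ in components of dimension $\dim Z-1$, and by B\'ezout's theorem their degrees sum to at most $d\deg Z$.

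A \emph{chain} from an irreducible variety $Z_0$ is a sequence $Z_0\supset Z_1\supset\cdots\supset Z_i$ in which each $Z_j$ is an irreducible component of $Z_{j-1}\cap\{P_j=0\}$. Every irreducible subvariety of $Z_0$ on which $P_1,\ldots,P_i$ vanish lies in the last term of such a chain. The chain \emph{stalls} at step $j$ if $P_j$ vanishes on $Z_{j-1}$, that is, if $Z_j=Z_{j-1}$. The \emph{weight} of this stall is $h(U_j,Z_{j-1})$. At every other step the dimension drops by one.

By induction, the degrees of the last terms of all chains of length $i$ from $Z_0$ sum to at most $d_1\cdots d_i\deg Z_0$, where $U_j=V^{d_j}$. In particular there are at most $D$ chains of length $N$ from $\A^N$, and $O(1)$ chains from each fibre $\{u=u_0\}$.

Let $Z_0$ be $\A^N$ or one of these fibres. For fixed $a$ and $h$ we claim that
\begin{equation}\label{stalls}
\Pr[\text{some chain from $Z_0$ has $a$ stalls of weight at least $h$}]=O(q^{-ah}).
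\end{equation}
Let $A_j$ be the event that some chain from $Z_0$ has such a stall at step $j$. It is determined by $P_1,\ldots,P_j$. Given $P_1,\ldots,P_{j-1}$, there are $O(1)$ candidates for $Z_{j-1}$, so by (F1) the conditional probability of $A_j$ is $O(q^{-h})$. Hence any $a$ of these events hold together with probability $O(q^{-ah})$, and (\ref{stalls}) follows.

Consider the following events, the last one only in Type II.
\begin{itemize}
\item[$E_1$:] Some chain from $\A^N$ has a stall of weight at least $T$.
\item[$E_2$:] For some $u_0\in\F_q^k$, some chain from $\{u=u_0\}$ has $k$ stalls of weight at least $\binom{k+2}2$.
\item[$E_3$:] For some $(u_0,w_0)\in\F_q^{k+c}$, the $m\times m$ matrix whose $i$th row lists the coefficients of $v_1,\ldots,v_m$ in $P_i(u_0,w_0,v)$ has corank at least $\lceil\sqrt T\rceil+2$.
\end{itemize}
Each has probability $O(q^{-T})$. For $E_1$ this is (\ref{stalls}). For $E_2$ it follows from (\ref{stalls}) and a union bound over $u_0$, as $k\binom{k+2}2-k\ge k^3/2\ge T$. For $E_3$, the matrix at a given $(u_0,w_0)$ is uniformly random. There are $O(q^{j(m-j)})$ subspaces of $\F_q^m$ of dimension $j$, and each lies in the kernel with probability $q^{-jm}$. So the corank is at least $j$ with probability $O(q^{-j^2})$. This suffices, because
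$$(\lceil\sqrt T\rceil+2)^2-k-c\ \ge\ T+3\lceil\sqrt T\rceil-2k\ \ge\ T.$$

Assume that none of these events occurs. Let $y=(u_0,w_0,v_0)\in\F_q^N$ be a common zero, and take a chain $\A^N=Z_0\supset\cdots\supset Z_N$ with $y\in Z_N$. We show that this chain never stalls. Then $Z_N=\{y\}$, and the lemma follows since there are at most $D$ chains.

Suppose that the first stall is at step $i$, and put $Z=Z_{i-1}=Z_i$. Then $\dim Z=N-i+1\ge1$. If $i>m+\rho$, or if $u$ is not constant on $Z$, then by (F2) the stall has weight at least $T+1$, and $E_1$ occurs. So $i\le m+\rho$, which gives $\dim Z\ge k+1$, and $Z$ lies in the fibre $W_0=\{u=u_0\}$.

Choose a chain $W_0\supset W_1\supset\cdots\supset W_i$ with $Z\subset W_i$. Since $\dim W_0=N-k$ and $\dim W_i\ge N-i+1$, it has at least $k+1$ stalls. As $E_2$ fails, one of them, say at step $j$, has weight less than $\binom{k+2}2$. But $\dim W_j\ge k+1$, so by (F2) the space $U_j$ does not contain all polynomials of degree at most two. This is impossible in Type I. In Type II it forces $j\le m$. Moreover, $V$ contains all polynomials of degree at most two in $w$, so by (F2) the projection of $W_j$ to the variables $w$ has dimension at most $k-1$.

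Now $\dim W_j=\dim W_{j-1}\ge c+m-(j-1)$, and $y\in W_j$. By the theorem on the dimension of fibres, $W_j\cap\{w=w_0\}$ has dimension at least
$$c+m-(j-1)-(k-1)=m-j+\lceil\sqrt T\rceil+2.$$
Its points satisfy the $j$ equations $P_1(u_0,w_0,v)=\cdots=P_j(u_0,w_0,v)=0$, which are affine-linear in $v\in\A^m$. Hence the first $j$ rows of the matrix in $E_3$ have rank at most $j-\lceil\sqrt T\rceil-2$. So $E_3$ occurs, a contradiction.
\qed
\bigskip

From now on $T=s\sigma+2$, and $m$ will satisfy $s\le m\le3s+6$. Then $N$ is at most an absolute constant times $T$, and
\begin{equation}\label{logD}
\log_2D=O\big((s\sigma)^{1/3}\log(s\sigma)\big)+\begin{cases}m&\text{in Type I},\\ 2\sqrt{s\sigma}&\text{in Type II}.\end{cases}
\end{equation}
Let $Y$ be the set of common zeros in $\F_q^N$ of independent random polynomials $P_i\in U_i$, for $s<i\le N$. By (F3), $|Y|$ has mean $q^s$ and variance at most $q^s$. So $|Y|=(1+o(1))q^s$ with high probability. Lemma~\ref{key} says that if $f_1,\ldots,f_s\in V$ are random, and independent of each other and of the polynomials defining $Y$, then
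\begin{equation}\label{few}
\Pr[f_1,\ldots,f_s\text{ have more than $D$ common zeros in }Y]=O(q^{-s\sigma-2}).
\end{equation}

\medskip

{\bf Proof of Theorem~\ref{zar}.} In view of (\ref{upper}), only the lower bound is needed. Take $m=s$ and the type that gives the smaller $D$. By (\ref{logD}) we have $D<t$ if $C$ is large enough.

Let $X_1,\ldots,X_{r-1}$ be disjoint sets of size $q^s$. For each $e\in X_1\times\cdots\times X_{r-1}$ choose a random $f_e\in V$, independently of all other choices. Let $H$ have parts $X_1,\ldots,X_{r-1},Y$, where $(e,y)$ is an edge if $f_e(y)=0$. Given $Y$, these events have probability $1/q$ and are pairwise independent by (F3). By Chebyshev's inequality, $H$ has $(1+o(1))q^{sr-1}$ edges with high probability.

A \emph{box} is a product $B=S_1\times\cdots\times S_{r-1}$ with $S_i\subset X_i$ and $|S_i|=s_i$. Thus $|B|=s$. Call $B$ \emph{bad} if the polynomials $f_e$, for $e\in B$, have more than $D$ common zeros in $Y$. There are at most $q^{s(\sigma+r-1)}$ boxes, so by (\ref{few}) the expected number of bad boxes is $O(q^{s(r-1)-2})$. With high probability there are at most $q^{s(r-1)-3/2}$ of them.

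Fix an outcome in which this holds, together with the estimates for $|Y|$ and for the number of edges. From each bad box pick one tuple $e$, and delete the at most $|Y|$ edges containing it. This removes $O(q^{sr-3/2})$ edges. Afterwards every box extends to a complete $r$-partite $r$-graph by at most $D<t$ vertices of $Y$, so no forbidden copy of $K$ remains.

We are left with $(1+o(1))q^{sr-1}$ edges and parts of size at most $2q^s$. Given a large $n$, choose a prime $q$ between $\frac12(n/2)^{1/s}$ and $(n/2)^{1/s}$, and add isolated vertices. This gives $z(n,K)=\Omega(n^{r-1/s})$.
\qed
\bigskip

In the Tur\'an problem any part may receive the class of size $t$, so every part must be a copy of $Y$. Call $A\subset\F_q^N$ \emph{independent} if the evaluation map $V\to\F_q^A$ is onto, and \emph{dependent} otherwise. If $V$ contains all polynomials of degree at most $d$, then any $d+1$ points are independent. So pairs are independent in both types, and triples are independent in Type I. The next lemma deals with larger sets.

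\begin{lemma}\label{dep}
Let $4\le\ell\le s$, and use Type I with $m=2s+\lceil\ell/4\rceil+5$. Then the expected number of minimal dependent subsets of $Y$ of size at most $\ell$ is $O(q^{s-1})$.
\end{lemma}

{\bf Proof.} Let $A=\{y_1,\ldots,y_j\}\subset\F_q^N$ be minimal dependent, where $4\le j\le\ell$, and write $y_i=(u^{(i)},w^{(i)})$. The evaluation map $V\to\F_q^A$ has rank $j-1$. There are nonzero $\lambda_1,\ldots,\lambda_j\in\F_q$ with $\sum_i\lambda_if(y_i)=0$ for all $f\in V$.

Since $j-1\le T$, some $g(u)$ of degree at most $T$ equals $1$ at $u^{(1)}$ and vanishes at every $u^{(i)}\ne u^{(1)}$. Taking $f=g(u)Q(w)$ shows that the points with $u^{(i)}=u^{(1)}$ already form a dependent set. By minimality all the $u^{(i)}$ are equal.

Next take $f$ to be a product of two of the variables $w_1,\ldots,w_m$, not necessarily distinct. We see that the $m$ vectors $(w^{(1)}_a,\ldots,w^{(j)}_a)\in\F_q^j$, for $1\le a\le m$, span a totally isotropic subspace for the nondegenerate bilinear form $\sum_i\lambda_ix_ix_i'$. Such a subspace has dimension $d\le j/2$.

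For given $\lambda$ and $d$, there are $O(q^{dj-3d^2/2-d/2})$ such subspaces. To see this, choose an ordered basis. Its $i$th vector is a zero of the associated quadratic form on the orthogonal complement of the earlier vectors. That complement has dimension $j-i+1>j/2$, so the quadratic form is not identically zero on it, and there are at most $2q^{j-i}$ choices. Each subspace has $\Theta(q^{d^2})$ ordered bases, which gives the estimate.

Given the subspace, there are at most $q^{dm}$ choices for the $m$ vectors. As $m>j$, the quantity $dm+dj-3d^2/2-d/2$ increases with $d$ for $0\le d\le j/2$. So it is at most $jm/2+j^2/8-j/4$. Allowing $q^k$ choices for $u^{(1)}$ and $q^j$ for $\lambda$, the number of sets $A$ of size $j$ is
$$O\big(q^{\,k+jm/2+j^2/8+3j/4}\big).$$

The set $Y$ is defined by $m-s$ polynomials from $V$ and $k$ from $V^T$. Hence $A\subset Y$ with probability at most $q^{-(j-1)(m-s)-k}$. The expected number of sets $A\subset Y$ of size $j$ is therefore $O(q^{s+\gamma})$, where
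$$\gamma=\frac{j^2}8+\frac{3j}4-(j-2)\Big(\frac m2-s\Big)\le\frac{j^2}8+\frac{3j}4-(j-2)\Big(\frac j8+\frac52\Big)=5-\frac{3j}2\le-1.$$
Summing over $j$ completes the proof.
\qed
\bigskip

{\bf Proof of Theorem~\ref{tur}.} Put $\ell=s_{r-1}$. If $\ell=2$, take $m=s$ and the type that gives the smaller $D$. If $\ell=3$, take $m=s$ and Type I. If $\ell\ge4$, take the parameters of Lemma~\ref{dep}. In each case $D<t$ by (\ref{logD}), if $C$ is large enough.

Let $Y_1,\ldots,Y_r$ be independent copies of the random set $Y$, regarded as disjoint sets of vertices. Obtain $Y_i'$ from $Y_i$ by deleting the first point, in a fixed ordering of $\F_q^N$, of each minimal dependent subset of size at most $\ell$. Nothing is deleted if $\ell\le3$. All subsets of $Y_i'$ of size at most $\ell$ are independent. By Lemma~\ref{dep} and Markov's inequality, with high probability both $Y_i$ and $Y_i'$ have size $(1+o(1))q^s$ for every $i$.

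Independently, choose a random $F\in V^{\otimes r}$, viewed as a polynomial in $r$ blocks of $N$ variables. Let $H$ have parts $Y_1',\ldots,Y_r'$, where $(y_1,\ldots,y_r)$ is an edge if $F(y_1,\ldots,y_r)=0$. The space $V^{\otimes r}$ contains $1$ and all the variables. So by (F3) and Chebyshev's inequality, $H$ has $(1+o(1))q^{sr-1}$ edges with high probability.

For $1\le i\le r$, an \emph{$i$-box} is a product $B=\prod_{j\ne i}S_j$, where $S_j\subset Y_j'$ and the sizes $|S_j|$ are $s_1,\ldots,s_{r-1}$ in some order. For $e\in B$, let $f_e\in V$ be obtained by substituting $e$ into the blocks of $F$ other than the $i$th. Call $B$ \emph{bad} if these $s$ polynomials have more than $D$ common zeros in $Y_i$.

Fix $i$ and condition on the sets $Y_j$ with $j\ne i$. For an $i$-box $B$, the linear map $F\mapsto(f_e)_{e\in B}$ is the tensor product of the identity on $V$ and the surjections $V\to\F_q^{S_j}$. It is therefore onto $V^B$. So the $f_e$ are uniform in $V$, independent of each other, and independent of the polynomials defining $Y_i$. By (\ref{few}), $B$ is bad with probability $O(q^{-s\sigma-2})$. If $|Y_j|\le2q^s$ for all $j\ne i$, then there are $O(q^{s(\sigma+r-1)})$ $i$-boxes. It follows that with high probability there are at most $q^{s(r-1)-3/2}$ bad boxes in total.

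Fix an outcome with all these properties. From each bad box pick one tuple, and delete the edges containing it. This removes $O(q^{sr-3/2})$ edges.

Suppose that a copy of $K$ remains. Two vertices in the same class complete a common $(r-1)$-set to edges, so they lie in the same part of $H$. Two vertices in different classes lie in a common edge, so they lie in different parts. Thus the class of size $t$ lies in some $Y_i'$, and the other classes form an $i$-box. This box is bad because $t>D$. So one of the edges of the copy was deleted, a contradiction.

We have found a $K$-free $r$-graph with at most $2rq^s$ vertices and $(1+o(1))q^{sr-1}$ edges. Choosing $q$ as before, with $n/(2r)$ in place of $n/2$, gives $\ex(n,K)=\Omega(n^{r-1/s})$. The upper bound is (\ref{upper}).
\qed
\bigskip

We end with the limits of the method. In projective terms, one places a part of the hypergraph on an $s$-dimensional variety and uses hyperplane sections as neighbourhoods. One then arranges that the relevant $s$-tuples of hyperplanes meet the variety in finitely many points, and bounds their number by its degree. The following shows how large that degree must be.

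\begin{proposition}\label{limit}
Let $W\subset\PP^M$ be an irreducible projective variety of dimension $s\ge2$ over an algebraically closed field. Call an $s$-tuple of linear forms \emph{proper} if it has finitely many common zeros on $W$.
\begin{itemize}
\item[(a)] If there is an $s$-dimensional projective variety of hyperplanes, any $s$ distinct members of which form a proper tuple, then $\deg W\ge2^{s-2}$.
\item[(b)] If $0\le j\le s$ and the tuples that are not proper have codimension greater than $s+j^2$ among all $s$-tuples of linear forms, then $\deg W\ge2^j$.
\item[(c)] If every four distinct points of $W$ are linearly independent, then $\deg W\ge2^{(s+1)/2}$.
\end{itemize}
\end{proposition}

{\bf Proof.} Fix a smooth point $y\in W$, with embedded tangent space $\Lambda\cong\PP^s$. Say that an $s$-tuple is \emph{$j$-degenerate} if its forms vanish at $y$ and their differentials on $W$ at $y$ have rank at most $s-j$. After an invertible linear change of such a tuple, $j$ of its forms vanish on $W$ to order at least two at $y$. If the tuple is proper, then its intersection multiplicity at $y$ is at least the product of the orders of vanishing \cite[Corollary 12.4]{Fulton}. So $\deg W\ge2^j$ by B\'ezout's theorem. It remains to find a proper $j$-degenerate tuple in each case.

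(a) Containing a fixed $(s-2)$-dimensional subspace of $\Lambda$ through $y$ imposes $s-1$ linear conditions on a hyperplane. Infinitely many members of the given variety satisfy them, and any $s$ of these form an $(s-2)$-degenerate tuple.

(b) The value and differential of a linear form at $y$ can be prescribed arbitrarily. So the $j$-degenerate tuples have codimension $s+j^2$, and one of them is proper.

(c) Let $d=\dim(W\cap\Lambda)$. We claim that $2d+1\le s$, which is clear if $d=0$. Otherwise consider the triples $(x,x',p)$ of distinct collinear points with $x,x'\in W\cap\Lambda$. They form a set of dimension $2d+1$. By the hypothesis, the point $p\in\Lambda$ determines $\{x,x'\}$, and the claim follows. Now $s-d$ general forms vanishing on $\Lambda$ cut $W$ down to dimension $d$, and $d$ further general forms vanishing at $y$ cut it down to a finite set. The resulting tuple is proper and $(s-d)$-degenerate, and $s-d\ge(s+1)/2$.
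\qed
\bigskip

{\bf Remarks.}

\begin{itemize}
\item Proposition~\ref{limit} concerns the method, and gives no upper bound on $\ex(n,K)$ or $z(n,K)$. Within the method, (a) shows that the base $2$ in Corollary~\ref{graphs} is best possible. Part (b) shows that a union bound over $q^{s\sigma}$ boxes, each with $s$ independent random equations, needs degree at least $2^{\sqrt{s(\sigma-1)}-1}$. So for $\sigma\ge2$ the exponent in Theorem~\ref{zar} has the right order for such an argument. Part (c) explains why Theorem~\ref{tur} remains exponential when $s_{r-1}\ge4$.

\item The conjecture of~\cite{Mub02} remains open. A natural next step would be to decide whether $t>C^{\sigma}$ suffices for some constant $C$. For $K(2,\ldots,2,t)$ this would make the threshold polynomial in $s$. Our bounds are aimed at large $s$, and for small $s$ the constructions in~\cite{ARS,Men,Mub25} are better.

\item The proof of Theorem~\ref{zar} uses only the numbers of edges and vertices of $K(s_1,\ldots,s_{r-1})$. Let $G$ be any $(r-1)$-partite $(r-1)$-graph with $s\ge2$ edges and $\sigma+r-1$ vertices, and let $G(t)$ be the $r$-graph formed by adding $t$ vertices, each with link $G$, as in~\cite{CLYY}. Replacing boxes by copies of $G$ gives $z(n,G(t))=\Omega(n^{r-1/s})$ under the same condition on $t$.
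\end{itemize}

\end{document}
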